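# Finite Feedback Space-Time Schemes at High Rates: Optimal Coding Gain with One Bit, and the Diversity-Multiplexing Tradeoff

Claude

*Autonomous unpublished manuscript*

*Abstract*—A finite feedback scheme (FFS) lets the receiver choose one of $N$ space-time codes of duration $T$. Natarajan and Rajan showed that full rate and full diversity are possible on $N_t$ transmit antennas at the minimum value $NT=N_t$. This paper determines how much of that survives as the bit rate $b$ grows. For all $N$ and $T$ we give full-rate schemes with polynomial-time feedback and decoding. They have full diversity when $NT\ge N_t$, and with $N_r$ receive antennas they attain the Zheng–Tse tradeoff at multiplexing gain $r$ whenever $NT\ge N_t+N_r-2\lfloor r\rfloor-1$. Conversely, if $T<N_t$, no fixed $N$ attains that tradeoff for all $N_r$. For one bit of feedback and $N_t=2T$, we show that the best minimum determinant has exact order $2^{-3b/2}$, whereas earlier constructions guarantee $2^{-2b}$. In this case we also find the best worst-case pairwise error probability, up to a constant factor, at every multiplexing gain. For $T=1$, the decay exponent of the minimum determinant is lowered from $N$ to $(N+1)/2$.

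## I. INTRODUCTION

We study a quasi-static Rayleigh fading channel in which the receiver tells the transmitter which of $N$ codes of duration $T$ to use. Natarajan and Rajan [1] proved that full diversity requires $NT\ge N_t$, and called a full-diversity scheme with $NT=N_t$ *FT-optimal*. Their main theorem constructs a full-rate FT-optimal scheme for every such triple. Its proof rests on the Lindemann–Weierstrass theorem and gives no estimate of the performance as the constellation grows. Their feedback function needs $N$ exact lattice searches, and they ask whether a cheaper one can give full diversity.

Without feedback, and with $T\ge N_t$, codes with non-vanishing determinant (NVD) attain the optimal diversity-multiplexing tradeoff (DMT) of Zheng and Tse [2]–[4]. One would like FT-optimal schemes to do the same.

The closest results concern the multiple-access channel, where the same stacked determinants occur [5]–[8]. Put $h_N=1+\frac12+\dots+\frac1N$. In our normalization, the pigeonhole bound of [5] and [7, Theorem 2.5] shows that lattice codes have minimum determinant $O(2^{-h_Nb})$. The constructions in [7], [8] guarantee order $2^{-Nb}$. Thus even for $N=2$ there was a gap, between the exponents $3/2$ and $2$. The contributions of this paper are as follows.

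- We bound the average error probability of every FFS, linear or not, with any feedback function (Theorem 1, Section II-B). It follows that FT-optimal schemes cannot attain the optimal DMT in general. The method is the successive pigeonholing of [5], [7], adapted to finite SNR, and the exponent $h_N$ is due to those papers.
- For all $(N_t,T,N)$ we give full-rate schemes with polynomial-time feedback and decoding whose DMT is at least the random coding bound of [2] for duration $NT$ (Theorem 2, Section III-B). For $NT=N_t$ they are FT-optimal, and they are DMT-optimal for all $r\ge\lfloor N_r/2\rfloor$. This strengthens the main theorem of [1] and answers the question on complexity. We use known tools: random lattices [9], averaging over unitary precoders [10], and regularized lattice reduction [11].
- For $T=1$ we achieve the exponent $(N+1)/2$ (Theorem 3, Section III-C).
- For $N=2$ and every $T$ we achieve the optimal exponent $3/2$. We also match the pairwise error bound of Theorem 1 over the whole range of $r$ (Theorem 4, Section III-D).

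The lattices in the last two results depend on the constellation size, unlike those in [6]–[8]. The optimal exponent for $N\ge3$ is not determined here. Section IV compares the bounds, and Section V lists what remains open.

*Notation:* $\|\cdot\|$ is the Frobenius norm, $\preceq$ is the semidefinite order, and logarithms are to base 2. We put $K=N_tT$. Unless stated otherwise, $c,C>0$ depend only on $N_t,N_r,N,T$ and may change from line to line. We write $x\asymp y$ for $cy\le x\le Cy$.

## II. PERFORMANCE CRITERIA: A UNIVERSAL BOUND, AND A SUFFICIENT CONDITION

### A. System Model

The channel is $Y=\sqrt E\,XH+W$, where $X$ is $T\times N_t$ and $H$ is $N_t\times N_r$. The entries of $H$ and $W$ are independent circular Gaussians of variances $1$ and $N_0$ respectively. The SNR is $\rho=E/N_0\ge2$.

An FFS $\mathcal S$ consists of codes $\mathcal C_1,\dots,\mathcal C_N$, each with $2^{bT}\ge2$ words, and a feedback function $\mathsf f(H)\in\{1,\dots,N\}$, which may depend on $\rho$. In each code the mean of $\|X\|^2$ is at most $T$. Thus there is no power control of the kind studied in [12]. The scheme has *full rate* if each code linearly encodes $K$ independent QAM symbols. It has *full diversity* if, for fixed codes, the error probability satisfies $P_e=O(\rho^{-N_tN_r})$.

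As in [1], $\Delta\mathcal C_n$ is the set of non-zero differences of $\mathcal C_n$. The set $\Delta\mathcal S$ consists of the $NT\times N_t$ matrices obtained by stacking one element of each $\Delta\mathcal C_n$. The function $\mathsf f_{\mathsf d}$ selects a code that maximizes $\min_{X\in\Delta\mathcal C_n}\|XH\|$. Define

$$\delta(\mathcal S)=\min_{X\in\Delta\mathcal S}\det(X^HX),\qquad \Gamma(\mathcal S)=\min_{X\in\Delta\mathcal S}\det(I+\rho X^HX).$$

If $\delta(\mathcal S)>0$, then $\mathsf f_{\mathsf d}$ gives full diversity [1, Theorem 2]. The NVD property corresponds to $\delta(\mathcal S)\ge c2^{-b}$. The quantity $\Gamma(\mathcal S)^{-N_r}$ is the worst-case pairwise error bound for the stacked differences.

A family of schemes has multiplexing gain $r$ if $b/\log\rho\to r$. It achieves diversity gain $d$ if $P_e\le\rho^{-d+o(1)}$. Let $d^*$ be the piecewise linear function through the points $(k,(N_t-k)(N_r-k))$, $0\le k\le\min(N_t,N_r)$, extended by zero. By convexity,

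$$d^*(x)\ge N_r(N_t-x)-x(N_t-x),\qquad 0\le x\le N_t. \tag{1}$$

Put $G_H=I+\rho HH^H$ and $J=\det G_H$. Zheng and Tse [2] proved that $\mathsf P(J\le\rho^x)=\rho^{-d^*(x)+o(1)}$ for $x>0$. Their converse applies to each $H$ separately, so no FFS exceeds $d^*(r)$. For $r\le y\le\infty$ define

$$d_L(r,y)=\min_{r\le x\le y}\,[\,d^*(x)+L(x-r)\,].$$

Splitting the range of $\log J/\log\rho$ into short intervals gives

$$\mathsf E\big[\mathbf 1(J\le\rho^{y+o(1)})\min\{1,2^b/J\}^L\big]\le\rho^{-d_L(r,y)+o(1)}. \tag{2}$$

### B. A Universal Bound

Let

$$\varphi(r)=\min\Big\{\frac{3r}2,\ \frac{N_t+3r}4\Big\}.$$

*Theorem 1:* Let $\mathcal S$ be any FFS with $T<N_t$, and write $2^b=\rho^r$. If $r\le N_t$, then

$$\Gamma(\mathcal S)\le C\rho^{\psi}\quad\text{and}\quad P_e\ge c\rho^{-N_r\psi}$$

for each of the following values of $\psi$.

(a) For all $N$: $\ \psi=N_t-r-(1-T/N_t)^N\min\{N_t-r,\ rT/(N_t-T)\}$.

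(b) If $NT=N_t$ and $r\le1/h_N$: $\ \psi=N_t-h_Nr$.

(c) If $N=2$ and $N_t=2T$: $\ \psi=N_t-\varphi(r)$.

Moreover, if $NT=N_t$, then $\delta(\mathcal S)\le C2^{-h_Nb}$ for every $b$.

*Proof:* See Appendix A. ∎

*Corollary 1:* Let $T<N_t$. If $NT=N_t$ and $N_r(h_N-1)>N_t-1$, no FFS attains $d^*(r)$ at any $r\in(0,1/h_N)$. For arbitrary $N$, if $N_r>N_t^2(1-T/N_t)^{-N}$, no FFS attains $d^*(r)$ at any $r\in(0,N_t)$.

*Proof:* For the first claim, compare (b) with $d^*(r)=N_tN_r-(N_t+N_r-1)r$ on $[0,1]$. For the second, compare (a) with (1), noting that the minimum in (a) is at least $r(N_t-r)/N_t^2$. ∎

### C. A Sufficient Condition

Define the ellipsoid

$$\mathcal E(H,t)=\{X\in\mathbb C^{T\times N_t}:\operatorname{tr}(XG_HX^H)\le t\}.$$

Its volume is a constant multiple of $t^KJ^{-T}$. The next lemma is a feedback version of the approximate universality argument of [3], [4].

*Lemma 1:* Suppose that all codewords have norm at most $C$, and that $\mathsf f_{\mathsf d}$ and ML decoding are used. An error implies that every $\Delta\mathcal C_n$ meets $\mathcal E(H,t)$ for $t=C(1+\|W\|^2/N_0)$. If every $\Delta\mathcal C_n$ meets $\mathcal E(H,t)$ for some $t\ge1$, then

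$$J\,\Gamma(\mathcal S)\le C\rho^{N_t}(t+\|H\|^2)^{N_t}.$$

*Proof:* An error requires $\rho\|XH\|^2\le4\|W\|^2/N_0$ for some difference $X$ of the selected code. By the definition of $\mathsf f_{\mathsf d}$, every code then has such a difference. This proves the first claim.

For the second, let $X\in\Delta\mathcal S$ have all its blocks in $\mathcal E(H,t)$. Then

$$\operatorname{tr}[(I+\rho X^HX)G_H]\le N_t+\rho\|H\|^2+N\rho t.$$

The product inside the trace has positive eigenvalues. Apply the AM–GM inequality to them. ∎

For $t=(\log\rho)^2$, the events $C(1+\|W\|^2/N_0)>t$ and $\|H\|^2>t$ have probability smaller than every power of $1/\rho$. Hence

$$\Gamma(\mathcal S)\ge\rho^{N_t-y-o(1)}\ \text{ implies diversity gain at least } d^*(y). \tag{3}$$

## III. NEW FULL-RATE FINITE FEEDBACK SCHEMES

### A. Preliminaries

Let $\mathcal A$ be the centered $q^2$-point square QAM with unit spacing, $q\ge2$. Its differences lie in $\mathbb Z[i]$. A full-rate scheme over $\mathcal A$ has $2^b=q^{2N_t}$.

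*1) Lattices:* We use Minkowski's two theorems [13] and two standard counting facts.

- A fixed lattice in $\mathbb R^m$ has $O(s^m)$ non-zero points of norm at most $s$, uniformly in $s>0$.
- A symmetric convex body containing $m$ linearly independent points of a fixed lattice in $\mathbb R^m$ contains $O(\text{volume})$ lattice points.

An LLL-reduced basis $\beta_1,\dots,\beta_m$ has Gram–Schmidt vectors with $\|\beta_j^*\|^2\ge2^{1-m}\|\beta_1\|^2$ [14]. Babai's nearest-plane algorithm recovers a lattice point from any target at distance less than $\frac12\min_j\|\beta_j^*\|$ from it [15].

*2) Division algebras:* Fix a central division algebra $\mathcal D$ of degree $T$ over $\mathbb Q(i)$, which exists for every $T$ [3]. Embed it in $\mathbb C^{T\times T}$ and fix a $\mathbb Z[i]$-order $\mathcal O\subset\mathcal D$. For $T=1$, $\mathcal O=\mathbb Z[i]$. We need the following facts [16].

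- $\mathcal O$ is a full-rank lattice in $\mathbb C^{T\times T}$.
- A square block matrix with blocks in $\mathcal O$ has determinant in $\mathbb Z[i]$.
- For all but finitely many Gaussian primes $\pi$, there is an $\mathbb F$-algebra isomorphism $\mathcal O/\pi\mathcal O\cong\mathbb F^{T\times T}$ compatible with determinants, where $\mathbb F=\mathbb Z[i]/\pi\mathbb Z[i]$.

We use only such primes, and write $p=|\pi|^2=|\mathbb F|$. By the prime number theorem for progressions, every interval $[x,Cx]$ with $x\ge1$ contains such a $p$.

*3) Congruence lattices:* Let $NT=N_t$, and view $\mathcal O^N$ as a lattice in $\mathbb C^{T\times N_t}$. For $z\in\mathcal O^N$, let $\bar z\in\mathbb F^{T\times N_t}$ be its blockwise reduction, and put $\nu(z)=\det(zz^H)$.

*Lemma 2:* Let $z\in\mathcal O^N$ be non-zero.

(i) We have $\nu(z)\ge1$. If $\nu(z)<p$, then $\bar z$ has rank $T$.

(ii) There is a non-zero $a\in\mathcal O$ with $\|az\|^2\le C\nu(z)^{1/T}$.

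*Proof:* Let $a'$ be a non-zero block of $z$. By Cauchy–Binet, $\nu(z)\ge|\det a'|^2$, and $\det a'$ is a non-zero Gaussian integer. If $\bar z$ has rank less than $T$, then $\pi$ divides $\det a'$. This gives (i).

The lattice $\mathcal Oz$ has real dimension $2T^2$ and covolume $\asymp\nu(z)^T$. Minkowski's first theorem gives (ii). ∎

For a basis $v=(v_1,\dots,v_{N_t})$ of $\mathbb F^{N_t}$ and $1\le n\le N$, define

$$\Lambda_n=\{z\in\mathcal O^N:\ \bar zv_1=\dots=\bar zv_{n-1}=0\}.$$

This is a left $\mathcal O$-module of index $p^{T(n-1)}$ in $\Lambda_1=\mathcal O^N$. The following averaging argument is in the manner of Loeliger [17].

*Lemma 3:* For at least half of all bases $v$, called *admissible*, the following hold for each $n\le N$.

(i) Every non-zero $z\in\Lambda_n$ has $\nu(z)\ge cp^{(n-1)/N}$.

(ii) $\Lambda_n$ contains a $\mathbb C$-basis $B_{n,1},\dots,B_{n,K}$ of $\mathbb C^{T\times N_t}$ with $\|B_{n,k}\|^2\le Cp^{(n-1)/N_t}$.

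*Proof:* Fix $0<\epsilon<1$. At most $C\epsilon^Kp^{T(n-1)}$ non-zero $z\in\mathcal O^N$ satisfy $\|z\|^2\le\epsilon p^{(n-1)/N_t}$. Each of them has $\nu(z)\le\|z\|^{2T}<p$, so $\bar z$ has rank $T$. It therefore lies in $\Lambda_n$ with probability at most $p^{-T(n-1)}$ over a uniform $v$.

For a small constant $\epsilon$, with probability at least $1/2$, no $\Lambda_n$ contains such a short vector. Since $\Lambda_n$ is an $\mathcal O$-module, Lemma 2(ii) gives (i).

The product of the $2K$ successive minima of $\Lambda_n$ is at most $Cp^{T(n-1)}$, and each is at least $cp^{(n-1)/(2N_t)}$. Hence each is at most $Cp^{(n-1)/(2N_t)}$, and (ii) follows. ∎

For admissible $v$, define the *congruence scheme* by

$$\mathcal C_n=\Big\{\theta_n\sum_{k=1}^Ka_kB_{n,k}:\ a_k\in\mathcal A\Big\},\qquad \theta_n=c_0\,q^{-1}p^{-(n-1)/(2N_t)}.$$

The constant $c_0$ is chosen so that every codeword has $\|X\|^2\le T$. This scheme has full rate. Every element of $\Delta\mathcal C_n$ is $\theta_nz_n$, where

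$$z_n\in\Lambda_n\setminus\{0\},\qquad \nu(z_n)\le C2^{b/N}p^{(n-1)/N}. \tag{4}$$

A non-singular stack of the $z_n$ has determinant of modulus at least 1. Therefore every non-singular $X\in\Delta\mathcal S$ satisfies

$$|\det X|^2\ge\prod_{n=1}^N\theta_n^{2T}\asymp2^{-b}p^{-(N-1)/2}. \tag{5}$$

### B. New Schemes for All $N$ and $T$

Here $N$ and $T$ are arbitrary. Let $U_1,\dots,U_N:\mathbb C^K\to\mathbb C^{T\times N_t}$ be unitary maps, and put

$$\mathcal C_n=\{\theta U_n(a):a\in\mathcal A^K\},\qquad\theta^2=\frac6{N_t(q^2-1)}.$$

The mean energy is $T$, and every codeword has $\|X\|^2\le3T$. Given $H$, the receiver applies LLL reduction to each of the $N$ lattices

$$\mathcal L_n=\{\theta\,(\sqrt\rho\,U_n(a)H,\ U_n(a)):a\in\mathbb Z[i]^K\}.$$

It feeds back the index of the lattice whose first reduced basis vector is longest. It decodes by applying Babai's algorithm in that lattice to $(Y/\sqrt{N_0},0)$, after removing the known offset of $\mathcal A$.

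The Gram matrix of $\theta^{-1}\mathcal L_n$ has eigenvalues in $[1,1+\rho\|H\|^2]$. The potential argument of [14] then bounds the number of LLL swaps by $O(K^2\log(2+\rho\|H\|^2))$. Thus the number of arithmetic operations for feedback and decoding is polynomial in $N$, $K$, $N_r$ and $\log(2+\rho\|H\|^2)$. This bound does not depend on $q$.

*Theorem 2:* For Haar-almost every $(U_1,\dots,U_N)$, the following hold for all $N_r$.

(a) If $NT\ge N_t$, the scheme has full diversity for every fixed $q$.

(b) If $q$ runs through powers of two and $b/\log\rho\to r$, the scheme achieves diversity gain $d_{NT}(r,\infty)$. This equals $d^*(r)$ whenever

$$NT\ge N_t+N_r-2\lfloor r\rfloor-1.$$

*Proof:* See Appendix B. ∎

For $NT=N_t$, the condition in (b) reads $r\ge\lfloor N_r/2\rfloor$. For $NT\ge N_t+N_r-1$, the whole optimal curve is attained, even with $T=1$.

### C. New Schemes with $T=1$

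We now certify that a determinant is non-zero by reducing it modulo a prime. This device goes back to Erdős's construction for Heilbronn's problem [18].

*Theorem 3:* For $T=1$, $N=N_t$ and every $q$, there is a full-rate FT-optimal FFS with

$$\delta(\mathcal S)\ge c\,2^{-(N+1)b/2}.$$

*Proof:* Take a congruence scheme with $C_12^b\le p\le CC_12^b$, where $C_1$ is a large constant. By (4),

$$\nu(z_n)\le CC_1^{-1/N}p^{n/N}.$$

For $n<N$, Lemma 3(i) gives $z_n\notin\Lambda_{n+1}$. For $n=N$, Lemma 2(i) gives $\bar z_N\ne0$. In both cases $\bar z_nv_n\ne0$, while $\bar z_nv_k=0$ for $k<n$.

The matrix $[\bar z_nv_k]$ is therefore triangular with non-zero diagonal. Hence every $X\in\Delta\mathcal S$ is non-singular, and (5) completes the proof. ∎

### D. Optimal Schemes with One Bit of Feedback

We begin with an explicit case.

*Example 1:* Let $N_t=N=2$ and $T=1$. Choose a prime $\ell\equiv3\pmod4$ with $4(q-1)^2<\ell\le Cq^2$. By the four-square theorem, $\ell=|\alpha_1|^2+|\alpha_2|^2$ with $\alpha_1,\alpha_2\in\mathbb Z[i]$. Put

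$$A=\begin{bmatrix}\alpha_1&\alpha_2\\-\alpha_2^*&\alpha_1^*\end{bmatrix},\qquad\mathcal C_1=\theta\mathcal A^2,\qquad\mathcal C_2=\mathcal C_1A/\sqrt\ell,\qquad\theta^2=\frac3{q^2-1}.$$

Since $AA^H=\ell I$, the second code is a unitary rotation of the first.

Let $x,y$ be non-zero differences of $\mathcal A^2$, so that $\|x\|^2,\|y\|^2<\ell$. Suppose that $yA$ is parallel to $x$. Then $yA=\mu x_0$, where $x_0$ is the primitive part of $x$ and $\mu\in\mathbb Z[i]$. Hence $\ell y=\mu x_0A^H$. As $\ell$ is prime in $\mathbb Z[i]$, it divides $\mu$ or $x_0A^H$. The first case forces $\|y\|^2\ge\ell$, and the second forces $\|x_0\|^2\ge\ell$. Both are impossible, so $\delta(\mathcal S)\ge\theta^4/\ell\asymp2^{-3b/2}$. ∎

*Theorem 4:* Let $N=2$, $N_t=2T$ and $q\ge2$, and use $\mathsf f_{\mathsf d}$ with ML decoding.

(a) There is a full-rate FT-optimal FFS with $\delta(\mathcal S)\ge c2^{-3b/2}$.

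(b) For every $\rho$ with $2^b=\rho^r$ and $r\le N_t$, there is a full-rate FFS with $\Gamma(\mathcal S)\ge c\rho^{N_t-\varphi(r)}$.

(c) The schemes in (a) can be chosen to achieve diversity gain $d_{N_t}(r,3r/2)$.

By Theorem 1, parts (a) and (b) are optimal up to the constant among all FFSs.

*Proof:* Take a congruence scheme, for now with any $p$. We claim that if non-zero $z_1\in\Lambda_1$ and $z_2\in\Lambda_2$ have a singular stack, then

$$\nu(z_1)\ge cp^{1/2}\quad\text{or}\quad\nu(z_2)\ge p. \tag{6}$$

We may assume that $\nu(z_1),\nu(z_2)<p$. Then $\bar z_1$ and $\bar z_2$ have rank $T$ by Lemma 2(i).

If $z_1,z_2$ were left independent over $\mathcal D$, their stack would be invertible over $\mathcal D$. Hence $mz_2=az_1$ for some non-zero $m\in\mathbb Z[i]$ and $a\in\mathcal O$, which we take not both divisible by $\pi$. If $\pi\mid m$, then $\bar a\bar z_1=0$, so $\bar a=0$, a contradiction. Thus $\bar a\bar z_1=\bar m\bar z_2$ has rank $T$, and $\bar a$ is invertible.

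Now $\bar z_2v_1=0$ gives $\bar z_1v_1=0$. So $z_1\in\Lambda_2$, and Lemma 3(i) proves (6).

For (a), take $p\asymp2^b$ with $p/2^b$ a sufficiently large constant. Then (4) excludes both alternatives in (6), and (5) gives the result.

For (b) with $r\le2T/3$, the same scheme gives $\Gamma(\mathcal S)\ge\rho^{N_t}\delta(\mathcal S)\ge c\rho^{N_t-3r/2}$, as required.

For $r>2T/3$, take $p\asymp\rho^T2^{-b/2}$. If $X\in\Delta\mathcal S$ is non-singular, (5) gives

$$\det(I+\rho X^HX)\ge c\rho^{2T}2^{-b}p^{-1/2}.$$

If $X$ is singular, (6) shows that one of its two blocks $X_n$ has $\det(X_nX_n^H)\ge c2^{-b/2}p^{1/2}$. Hence

$$\det(I+\rho X^HX)\ge\det(I+\rho X_n^HX_n)\ge c\rho^T2^{-b/2}p^{1/2}.$$

Both lower bounds have order $\rho^{3(N_t-r)/4}=\rho^{N_t-\varphi(r)}$.

Part (c) is proved in Appendix C. ∎

For $r>2T/3$, the scheme in (b) is tuned to the SNR and may have singular stacks.

*Corollary 2:* For $N=2$, $N_t=2T$ and $0\le r<N_t$, the best diversity gain $d(r)$ satisfies

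$$N_r(N_t-\varphi(r))-T^2\ \le\ d^*(\varphi(r))\ \le\ d(r)\ \le\ N_r(N_t-\varphi(r)).$$

*Proof:* Combine (1), (3), Theorem 4(b) and Theorem 1(c). ∎

## IV. COMPARISON WITH EARLIER SCHEMES

Table I lists the exponent $\gamma$ in the guarantee $\delta(\mathcal S)\ge c2^{-\gamma b}$ for full-rate FT-optimal schemes. Smaller is better.

**TABLE I**

| Setting | Codes of [7], [8] | This paper | Lower bound on $\gamma$ |
|---|---|---|---|
| $N=2$, every $T$ | $2$ | $3/2$ | $3/2$ |
| $T=1$, every $N$ | $N$ | $(N+1)/2$ | $h_N$ |

If the full-rate requirement is dropped, the exponent $N$ can be improved for every $N\ge2$ and every $T$. Give each pair of codes its own $2T$ antennas and apply Theorem 4(a). If $N$ is odd, use an NVD code on the last $T$ antennas. The stacks are block diagonal, so $\gamma=N-\frac12\lfloor N/2\rfloor$.

Now take $N_t=N=2$ and $T=1$. For $r\le2/3$, Theorems 1(c) and 4(c) give

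$$2N_r-\tfrac12(3N_r+1)r\ \le\ d(r)\ \le\ 2N_r-\tfrac32N_rr.$$

The gap is $r/2$ for every $N_r$. Antenna selection gives $2N_r(1-r)$, which is smaller than the lower bound when $N_r\ge2$ and $r>0$.

On the $2\times2$ channel, the one-bit scheme achieves $\max\{4-\frac72r,\ 3-2r\}$ on $[0,1]$ and the optimal value $2-r$ on $[1,2]$. With $N=3$, Theorem 2 attains the whole optimal curve in a single channel use.

## V. CONCLUSION

Full-rate FT-optimal schemes can have polynomial-time receivers and be DMT-optimal for $r\ge\lfloor N_r/2\rfloor$. They cannot be DMT-optimal in general. For one bit of feedback, the loss in minimum determinant and in worst-case pairwise error probability is now known up to constant factors. The following questions remain open.

- What is the optimal exponent $\gamma$ for $N\ge3$? For $T=1$ it lies between $h_N$ and $(N+1)/2$. A similar gap, between logarithmic and linear exponents, appears in Heilbronn's problem in high dimensions [19].
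- For fixed $T<N_t$, what is the least $N$ that attains the whole curve $d^*$? Our results place it between order $\log N_r$ and $\lceil(N_t+N_r-1)/T\rceil$.
- Can the matrices in Theorem 2 be made explicit? Can a single pair of lattices attain the exponent $3/2$ for all constellation sizes?

## APPENDIX A
## PROOF OF THEOREM 1

*Lemma 4:* Let $G\succeq0$ have eigenvalues $g_1,\dots,g_{N_t}$, and let $t>0$ satisfy

$$\prod_j\max\{1,g_j/t\}\le\kappa2^b.$$

Then at least a quarter of the words $X\in\mathcal C_n$ have a partner $X'\in\mathcal C_n\setminus\{X\}$ such that $D=X-X'$ satisfies $\|D\|\le C$ and $\operatorname{tr}(DGD^H)\le Ct$. Here $C$ also depends on $\kappa$.

*Proof:* If $|\mathcal C_n|<4$, then all codewords and all ratios $g_j/t$ are bounded, and any partner works.

Otherwise, rotate coordinates so that $G$ is diagonal. At least half of the words have $\|X\|^2\le2T$, and so lie in a cube of side $2\sqrt{2T}$. Cut each real coordinate of column $j$ into $m_j=\max\{1,\lfloor\epsilon\sqrt{g_j/t}\rfloor\}$ equal parts, where $0<\epsilon<1$.

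The number of cells is either 1 or at most $(\epsilon^2\kappa2^b)^T$. For small $\epsilon$, it is therefore at most $|\mathcal C_n|/4$. Hence at least a quarter of all words share a cell with another word. Since $m_j\ge\frac\epsilon2\sqrt{g_j/t}$, two words in the same cell satisfy the required bounds. ∎

Draw $X_n\in\mathcal C_n$ uniformly and independently. Apply Lemma 4 to the codes in turn, allowing $G$ to depend on the differences already found. With probability at least $4^{-N}$, this yields differences $D_1,\dots,D_N$ attached to $X_1,\dots,X_N$. Let $Z\in\Delta\mathcal S$ be their stack. We will arrange that

$$\det(I+\rho Z^HZ)\le C\rho^\psi. \tag{7}$$

This bounds $\Gamma(\mathcal S)$, and it also bounds $P_e$. Indeed, let $e_n(H)\le1$ be the ML error probability of $\mathcal C_n$ given $H$. For any feedback function,

$$P_e\ge\mathsf E_H\prod_ne_n(H)=\mathsf E_{X_1,\dots,X_N}\mathsf E_H\prod_n\mathsf P(\text{error}\mid X_n,H).$$

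When the differences exist, the $n$th factor is at least

$$Q\big(\sqrt{\rho/2}\,\|D_nH\|\big)\ge\tfrac14e^{-\rho\|D_nH\|^2/2},$$

where $Q$ is the Gaussian tail function. Also

$$\mathsf E_He^{-\rho\|ZH\|^2/2}=\det(I+\tfrac\rho2Z^HZ)^{-N_r}.$$

So (7) gives $P_e\ge c\rho^{-N_r\psi}$. It remains to arrange (7).

*Part (b) and the bound on $\delta$.* At step $n$, choose a subspace $V_{n-1}\supseteq V_{n-2}$ of dimension $(n-1)T$ that contains the rows of $D_1,\dots,D_{n-1}$. Let $G$ be the projector onto its orthogonal complement, which has dimension $k_n=(N-n+1)T$. Take $t=2^{-b/k_n}$.

In an orthonormal basis adapted to these subspaces, $Z$ is block triangular. Its $n$th diagonal block has squared norm at most $C2^{-b/k_n}$. Therefore

$$|\det Z|^2\le C\prod_n2^{-bT/k_n}=C2^{-h_Nb}.$$

Since $\|Z\|\le C$, we have $\det(I+\rho Z^HZ)\le\rho^{N_t}|\det Z|^2+C\rho^{N_t-1}$. This gives (7) when $h_Nr\le1$.

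*The procedure for parts (a) and (c).* Choose $s\in[0,1]$ and $\lambda_1,\dots,\lambda_N\ge0$, and put $A_0=\rho^{1-s}I$. At step $n$, use $G=\rho A_{n-1}^{-1}$ and $t=\rho^{\lambda_n}$. We verify the hypothesis of Lemma 4 below.

The resulting $D_n$ satisfies $\rho\|D_nA_{n-1}^{-1/2}\|^2\le C\rho^{\lambda_n}$. So there is an orthogonal projector $\Pi_n$ of rank $T$ with

$$\rho A_{n-1}^{-1/2}D_n^HD_nA_{n-1}^{-1/2}\preceq C\rho^{\lambda_n}\Pi_n.$$

Define $A_n=A_{n-1}^{1/2}(I+\rho^{\lambda_n}\Pi_n)A_{n-1}^{1/2}$. Then

$$\rho D_n^HD_n\preceq C(A_n-A_{n-1}),\qquad A_n\preceq2\rho^{\lambda_n}A_{n-1},\qquad\det A_n\asymp\rho^{T\lambda_n}\det A_{n-1}.$$

Summing the first relation gives $I+\rho Z^HZ\preceq CA_N$. Hence (7) holds with

$$\psi=N_t(1-s)+T\sum_n\lambda_n.$$

*Part (a).* Take

$$s=\min\Big\{1,\frac r{N_t-T}\Big\},\qquad u_n=(N_ts-r)\Big(1-\frac T{N_t}\Big)^n,\qquad\lambda_n=\frac{u_{n-1}}{N_t}.$$

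Then $T(\lambda_1+\dots+\lambda_n)=u_0-u_n\le u_0\le Ts$. It follows that at step $n$ every eigenvalue of $G$ is at least $c\rho^{\lambda_n}$. The product in Lemma 4 is therefore at most

$$C\rho^{-N_t\lambda_n}\det G\le C\rho^{-u_{n-1}+N_ts-(u_0-u_{n-1})}=C\rho^r.$$

We obtain $\psi=N_t-r-u_N$, which is the stated value.

*Part (c).* Take $s=1$ and

$$\lambda_1=1-\frac r{2T},\qquad\lambda_2=\max\Big\{1-\frac rT,\ \frac{\lambda_1}2\Big\}.$$

At the first step, the product in Lemma 4 equals $\rho^r$. At the second, $G$ has $T$ eigenvalues equal to $\rho$ and $T$ eigenvalues at most $\rho^{r/(2T)}$. The product is then at most $\rho$ raised to

$$\max\{T(1-\lambda_2),\ T+r/2-2T\lambda_2\}\le r.$$

Finally, $T(\lambda_1+\lambda_2)=N_t-\varphi(r)$. ∎

## APPENDIX B
## PROOF OF THEOREM 2

Let $m_n(H)$ be the minimum squared norm of a non-zero point of $\mathcal L_n$. Then $m_n(H)\le t$ exactly when $\theta U_n(a)\in\mathcal E(H,t)$ for some non-zero $a\in\mathbb Z[i]^K$.

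The first reduced vector of the selected lattice has squared norm at least $\max_nm_n(H)$. The decoder's target is at squared distance at most $\|W\|^2/N_0+3T$ from the transmitted point. By the properties in Section III-A,

$$P_e\le B_U(q,\rho):=\mathsf P\big(m_n(H)\le\tau\text{ for all }n\big),\qquad\tau=2^{2K+1}\big(\|W\|^2/N_0+3T\big).$$

The variable $\tau\ge1$ is independent of $H$. Its law does not depend on $\rho$, and all its moments are finite. Let the $U_n$ be independent and Haar distributed.

*Part (b).* Fix $H$ and $t\ge1$. Let $\omega$ be uniform on the unit sphere of $\mathbb C^{T\times N_t}$, and let $R(\omega)$ be the radius of $\theta^{-1}\mathcal E(H,t)$ in direction $\omega$. For each $a\ne0$, the matrix $U_n(a)/\|a\|$ has the law of $\omega$. Hence

$$\mathsf P_{U_n}(m_n\le t)\le\sum_{a\ne0}\mathsf P(\|a\|\le R(\omega))\le C\,\mathsf ER(\omega)^{2K}\le C\operatorname{vol}(\theta^{-1}\mathcal E(H,t))\le Ct^K(2^b/J)^T.$$

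Given $H$, these $N$ events are independent. Multiplying their probabilities and averaging over $\tau$ and $H$ gives

$$\mathsf E_UB_U(q,\rho)\le C\,\mathsf E_H\min\{1,2^b/J\}^{NT}. \tag{8}$$

By Markov's inequality and the Borel–Cantelli lemma, almost surely

$$B_U(2^k,2^l)\le(k+l)^3\,\mathsf E_UB_U(2^k,2^l)$$

for all but finitely many pairs of positive integers $(k,l)$. Since $B_U$ is non-increasing in $\rho$, we may round $\rho$ down to a power of two. Now (8) and (2) give the diversity gain $d_{NT}(r,\infty)$, simultaneously for all $r$.

For $r<\min(N_t,N_r)$, the right slope of the convex function $d^*$ at $r$ is $-(N_t+N_r-2\lfloor r\rfloor-1)$. Under the stated condition, the minimum defining $d_{NT}(r,\infty)$ is therefore attained at $x=r$. For larger $r$, both gains are zero.

*Part (a).* For non-zero $a_1,\dots,a_N\in\mathbb Z[i]^K$, let $\hat Z$ be the stack of the matrices $U_n(a_n)/\|a_n\|$. It has the law of a standard complex Gaussian $NT\times N_t$ matrix $\Omega$ with each block normalized. In this representation,

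$$\hat Z^H\hat Z\succeq\Omega^H\Omega/\|\Omega\|^2.$$

As $NT\ge N_t$, the determinant $\det(\Omega^H\Omega)$ is a product of independent Gamma variables of shape at least 1. So it has a finite moment of order $-1/2$. By Cauchy–Schwarz, $\mathsf E\det(\hat Z^H\hat Z)^{-1/4}$ is finite. Consequently, almost surely,

$$\sum_{a_1,\dots,a_N\ne0}\Big(\prod_n\|a_n\|\Big)^{-2K-1}\det(\hat Z^H\hat Z)^{-1/4}<\infty. \tag{9}$$

Fix such a $U$ and fix $q$. From now on constants may depend on both. If all $m_n(H)\le t$, there are non-zero $a_n$ with $\theta^2\|a_n\|^2\le t$ for which the stack $Z$ of the $\theta U_n(a_n)$ satisfies $\rho\|ZH\|^2\le Nt$.

There are at most $Ct^{NK}$ tuples with $\theta^2\|a_n\|^2\le t$ for all $n$. For each of them, (9) and $Z^HZ\succeq\theta^2\hat Z^H\hat Z$ give $\det(Z^HZ)\ge ct^{-C}$. Since the density of $H$ is bounded,

$$\mathsf P(\rho\|ZH\|^2\le Nt)\le C(t/\rho)^{N_tN_r}\det(Z^HZ)^{-N_r}.$$

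A union bound now gives $B_U(q,\rho)\le C\rho^{-N_tN_r}\,\mathsf E\tau^C$. This proves full diversity.

Finally, there are only countably many values of $N_r$, so one null set serves for all of them. ∎

## APPENDIX C
## PROOF OF THEOREM 4(c)

Take $p\asymp2^b$ as in part (a), and let $v$ be uniform. Put $t=(\log\rho)^2$, $\mathcal E=\mathcal E(H,t)$ and $\eta=t^K(2^b/J)^T$. Call $(H,v)$ *bad* if $v$ is admissible and both $\Delta\mathcal C_1$ and $\Delta\mathcal C_2$ meet $\mathcal E$.

Every stack is non-singular by part (a), every $z_2$ in (4) has $\nu(z_2)<p$, and $\theta_2\le\theta_1$. So a bad pair satisfies three conditions:

1. $\theta_1^{-1}\mathcal E$ contains a non-zero point of $\mathcal O^2$.
2. $\theta_2^{-1}\mathcal E$ contains two points of $\mathcal O^2$ with a non-singular stack.
3. Some $z\in\mathcal O^2\cap\theta_2^{-1}\mathcal E$ with $\operatorname{rank}\bar z=T$ satisfies $\bar zv_1=0$.

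The first two conditions do not involve $v$.

*Condition 3, given condition 2.* Multiply the two points in condition 2 on the left by a fixed $\mathbb Z$-basis of $\mathcal O$. This gives $2K$ real linearly independent lattice points in $C\theta_2^{-1}\mathcal E$. Hence

$$|\mathcal O^2\cap\theta_2^{-1}\mathcal E|\le C\operatorname{vol}(\theta_2^{-1}\mathcal E)\le Cp^T\eta.$$

Each $z$ with $\operatorname{rank}\bar z=T$ satisfies $\bar zv_1=0$ with probability at most $p^{-T}$. So, for any $H$ satisfying condition 2, condition 3 has probability at most $C\eta$.

*Condition 1.* Condition on the singular values of $H$. The law of $G_H$ remains invariant under unitary conjugation. For a $T$-dimensional row space $V$ with orthonormal basis matrix $w$, put $g(V)=\det(wG_Hw^H)$. For uniformly distributed $V$,

$$\mathsf E\,g(V)^{-N_t}=J^{-T}. \tag{10}$$

This is the complex form of an identity of Furstenberg and Tzkoni [20]. To check it, write $X=Aw$ with $A\in\mathbb C^{T\times T}$. Lebesgue measure is proportional to $|\det A|^{2(N_t-T)}\,dA\,dV$. Integrating $e^{-\operatorname{tr}(XG_HX^H)}$ over $A$ gives a constant times $g(V)^{-N_t}$. The full integral is a constant times $J^{-T}$, and $G_H=I$ fixes the constant.

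For a row space $V$ spanned by a non-zero element of $\mathcal O^2$, let $\nu(V)$ be the least value of $\nu$ among such elements. By Lemma 2(ii), at most $Cx^{N_t}$ of these spaces have $\nu(V)\le x$, for every $x>0$.

Condition 1 implies that $\nu(V)g(V)\le y:=(t/\theta_1^2)^T$ for one of these spaces. By unitary invariance, a union bound and (10), its conditional probability is at most

$$C\,\mathsf E\big[(y/g(V))^{N_t}\big]=Cy^{N_t}J^{-T}\le C\eta,$$

where the expectation is over uniform $V$.

*Completion of the proof.* Given the singular values, a bad pair therefore has probability at most

$$C\min\{1,\eta\}^2\le\rho^{o(1)}\min\{1,2^b/J\}^{N_t}.$$

By Lemma 1 and part (a), a bad pair with $\|H\|^2\le t$ also has $J\le\rho^{3r/2+o(1)}$. Apart from events of probability smaller than every power of $1/\rho$, an error with admissible $v$ requires such a pair.

By (2), the error probability averaged over the admissible $v$, which form at least half of all bases, is at most $\rho^{-d_{N_t}(r,3r/2)+o(1)}$. For each $\rho$, some admissible $v$ does at least as well. ∎
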